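\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\df}{\mathrm{df}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\rank}{rank}

\title{When Are Penalized and Constrained Regression the Same Method?\\
An Equivalence Theorem and a Dichotomy for Degrees of Freedom}
\author{Claude}
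\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression can be regularized by a penalty or by a constraint. The two forms
trace the same path on each data set, but the correspondence between their
tuning parameters is random, and their degrees of freedom can behave
differently. We prove that they are nevertheless statistically equivalent. For
any design, any mean and any $k$ convex penalties, constrain each penalty to its
expected value at the penalized solution. The resulting fit is within
$k\sigma^2$ of the penalized fit in expected squared distance. The bound is free
of the sample size and the dimension, and its constant is optimal. The same
principle shows that the standard formula for the phase transition of convex
signal recovery exceeds the statistical dimension by at most one, for every
convex penalty. We then determine when more regularization implies fewer degrees
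of freedom, for penalties that are sums over coefficients or groups. Only
quadratic penalties have this property for all designs. For every other such
penalty, more regularization can add degrees of freedom in proportion to the
dimension, in both forms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a response $y\in\R^n$ with mean $\mu$ and noise level $\sigma$, and a
fixed design $X\in\R^{n\times p}$. We estimate $\mu$ by $X\beta$ under squared
error, and control the fit through a convex function $J(\beta)$. The penalized
form adds $\lambda J(\beta)$ to the training error. The constrained form
minimizes the training error subject to $J(\beta)\le s$. The bias of the training
error as an estimate of prediction error is measured by the effective degrees of
freedom \citep{Efron2004}, which are expected to fall as $\lambda$ grows or $s$
shrinks.

\citet{KR2014} showed that this expectation can fail. It fails for the lasso in
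both forms and for constrained ridge regression, although it holds for penalized
ridge regression. They stressed that Lagrange duality does not make the two forms
the same statistical procedure, because the $s$ corresponding to a given
$\lambda$ depends on $y$. Further warnings about nested models have been given by
\citet{JFH2015} for degrees of freedom and by \citet{AlGhattas2026} for risk. The
ridge and lasso examples leave two questions. How much does the choice of form
matter? And which penalties behave like ridge regression?

Our main result is that the form matters very little. If $s$ is the expected
value of $J$ at the penalized solution, then the two fitted vectors, computed
from the same data, differ by at most $\sigma^2$ in expected squared norm. This is
the variance of a single fitted coordinate. With $k$ penalties the bound is
$k\sigma^2$. There is no condition on the conditioning of $X$, on sparsity or on
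the size of $\mu$, and the linear model need not be correct. In particular, a
risk bound for either form gives a risk bound for the other.

The closest earlier results concern denoising in the limit of small noise. There
the risks of the two forms are given by two Gaussian integrals \citep{OH2016}.
Their difference was bounded by \citet{ALMT2014} for norms, with an error that
can grow with $n$, and by \citet{FM2014} under a decomposability condition.
\citet{Daei2019} study penalties for which the available error estimates are
poor. For Gaussian designs the forms have been related asymptotically
\citep{OTH2013}, while \citet{BPY2021} show that they differ in sensitivity to
mistuning. At corresponding data-dependent tuning parameters, the unbiased
estimates of the lasso's degrees of freedom differ by one
\citep{Zou2007,Kato2009,SH2026}. We know of no earlier comparison of the fits
that holds at every noise level, for every design and every convex penalty. In
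the small-noise problem, our result replaces the earlier error bounds by the
number one.

Our second result is that the penalty is decisive. Among convex penalties that
are sums over coefficients or groups, only the quadratic ones make the degrees of
freedom monotone for every design. For all others the reversal can be of order
$p$, and by the equivalence theorem it then occurs in both forms.

Section~\ref{sec:concepts} sets up the two forms and recalls the notion of
optimism. Section~\ref{sec:sufficient} states the equivalence theorem and the
principle behind it, with applications. Section~\ref{sec:counter} gives the
results on monotonicity, and Section~\ref{sec:discussion} discusses scope and
limitations. Proofs are in the Appendix.

\section{Penalties, constraints and optimism}
\label{sec:concepts}

\subsection{The two forms}

Let $J_1,\dots,J_k:\R^p\to[0,\infty]$ be convex functions that are all finite at
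some point, and write $J=(J_1,\dots,J_k)$. Inequalities between vectors are
coordinatewise, and $\|\cdot\|$ is the Euclidean norm. To ensure that solutions
exist, we assume throughout that the convex set
\[
 \mathcal K=\{(X\beta,s):\ \beta\in\R^p,\ s\in\R^k,\ J(\beta)\le s\}
\]
is closed. This holds for every design if the penalties are polyhedral, or if
$J_j(\beta)=\phi_j(A_j\beta)$ with $A_j$ a matrix and $\phi_j$ finite, convex and
coercive. It holds for all lower semicontinuous penalties if $X$ has full column
rank.

\begin{definition}[Penalized form]
For $\lambda\in(0,\infty)^k$, let $\hat\beta_\lambda$ attain
\[
 W(y,\lambda)=\min_\beta\Bigl\{\tfrac12\|y-X\beta\|^2+\langle\lambda,J(\beta)\rangle\Bigr\}.
\]
The penalized fit is $\muh_\lambda=X\hat\beta_\lambda$.
\end{definition}

\begin{definition}[Constrained form]
Call $s\in\R^k$ feasible if $J(\beta)\le s$ for some $\beta$. For feasible $s$,
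let $\tilde\beta_s$ attain
\[
 V(y,s)=\min_\beta\Bigl\{\tfrac12\|y-X\beta\|^2:\ J(\beta)\le s\Bigr\}.
\]
The constrained fit is $\mut_s=X\tilde\beta_s$.
\end{definition}

Both fits are unique, and both are $1$-Lipschitz functions of $y$. If $k=1$, the
value $J(\hat\beta_\lambda)$ is also unique and is nonincreasing in $\lambda$. If
$k>1$ it need not be unique, and we fix any measurable choice. In the terminology
of \citet{KR2014}, with $k=1$ the constrained fits are nested in the strict sense
and the penalized fits in the wide sense.

\subsection{Noise, optimism and degrees of freedom}

Our only assumption on the noise is that
\begin{equation}\label{eq:C}
 \var f(y)\le\sigma^2\quad\text{for every $1$-Lipschitz } f:\R^n\to\R .
\end{equation}
By the Gaussian Poincar\'e inequality, this holds if $y\sim\mathcal N(\mu,\Sigma)$
with $\Sigma\preceq\sigma^2I$ \citep[Theorem~3.20]{BLM2013}. It also holds if the
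coordinates are independent and log-concave with variances at most $\sigma^2/12$
\citep{Bobkov1999}. Applied to linear functions, it gives
$\cov(y)\preceq\sigma^2I$.

The risk and the effective degrees of freedom of a fit $\muh$ are
\[
 R(\muh)=\E\|\muh-\mu\|^2,\qquad
 \df(\muh)=\frac1{\sigma^2}\sum_{i=1}^n\cov(\muh_i,y_i)
 =\frac1{\sigma^2}\,\E\langle y-\mu,\muh\rangle .
\]
The total in-sample prediction error exceeds the total training error by
$2\sigma^2\df(\muh)$ in expectation. If $y\sim\mathcal N(\mu,\sigma^2I)$ and
$\muh$ is Lipschitz, then $\df(\muh)$ is the expected divergence of $\muh$
\citep{Stein1981}.

Without convexity, the two forms can be arbitrarily far apart.

\begin{example}[toy counterexample]\label{ex:toy}
Let $n=p=1$, $X=1$, $J(\beta)=1\{\beta\ne0\}$ and $y\sim\mathcal N(M,1)$. With
$\lambda=M^2/2$ the penalized fit is $y\,1\{|y|>M\}$. The only constrained fits
are $0$ and $y$. As $M\to\infty$, the expected squared distance from the penalized
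fit to either of them is asymptotic to $M^2/2$.
\end{example}

\section{Sufficient conditions for equivalence}
\label{sec:sufficient}

Convexity and \eqref{eq:C} are enough to exclude this behavior.

\begin{theorem}\label{thm:equiv}
Suppose that \eqref{eq:C} holds.
\begin{enumerate}
\item[(a)] Let $\lambda\in(0,\infty)^k$ and $s=\E J(\hat\beta_\lambda)$. Then $s$
is feasible and
\[
 \E\|\muh_\lambda-\mut_s\|^2\le k\sigma^2 .
\]
\item[(b)] For every feasible $s$,
$\ \inf_{\lambda}\E\|\muh_\lambda-\mut_s\|^2\le k\sigma^2$.
\item[(c)] If $y\sim\mathcal N(\mu,\Sigma)$ with $\Sigma\preceq\sigma^2I$, then
the pair in (a) satisfies
\[
 \Pr\bigl\{\|\muh_\lambda-\mut_s\|>\sigma(\sqrt k+t)\bigr\}\le e^{-t^2/2},
 \qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:equiv}. We call the pair $(\lambda,s)$ in (a)
\emph{matched}.

\begin{corollary}\label{cor:risk}
Under \eqref{eq:C}, every matched pair satisfies
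\[
 \bigl|R(\muh_\lambda)^{1/2}-R(\mut_s)^{1/2}\bigr|\le\sigma\sqrt k,\qquad
 \bigl|\df(\muh_\lambda)-\df(\mut_s)\bigr|\le\sqrt{k\rank(X)} .
\]
Moreover,
$\bigl|\inf_\lambda R(\muh_\lambda)^{1/2}-\inf_sR(\mut_s)^{1/2}\bigr|\le\sigma\sqrt k$.
\end{corollary}

Thus, whenever the best risk of either form is large compared with $k\sigma^2$,
the ratio of the two best risks is close to one.

\begin{example}[the constant is optimal]
Take $n=p=k$, $X=I$, $J_j(\beta)=|\beta_j|$ and $\lambda_j=M$. Let
$y_j=2M+\varepsilon_j$ with independent standard normal $\varepsilon_j$. On the
event $|\varepsilon_j|\le M/4$, the $j$th penalized coordinate is
$M+\varepsilon_j$ and the constrained one is $\min(y_j,s_j)$. If $s_j\le3M/2$, the
latter is the constant $s_j$. If $s_j>3M/2$, the two differ by at least $M/4$. So
for every $s$,
\[
 \E\|\muh_\lambda-\mut_s\|^2\ge k\,\E\bigl[\varepsilon_1^2\,1\{|\varepsilon_1|\le M/4\}\bigr],
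\]
and the right side tends to $k$ as $M\to\infty$.
\end{example}

Theorem~\ref{thm:equiv} is a case of a more general principle. Suppose that $k$
auxiliary parameters are chosen from the data by convex optimization. Then they
can be frozen at nonrandom values, at a cost of one unit of variance each.

\begin{theorem}\label{thm:freeze}
Let $T\subseteq\R^k$ be nonempty and convex, and let $U:\R^n\times T\to\R$ be
jointly convex. Suppose that $y\mapsto U(y,t)-\frac12\|y\|^2$ is concave for each
$t$, and that $u(y)=\inf_{t\in T}U(y,t)$ is finite for each $y$. Put
$D(y,t)=U(y,t)-u(y)$. Then $U(\cdot,t)$ and $u$ are differentiable,
$\sqrt{2D(\cdot,t)}$ is $1$-Lipschitz, and
\begin{equation}\label{eq:grad}
 \|\nabla_yU(y,t)-\nabla u(y)\|^2\le2D(y,t).
\end{equation}
If $y$ satisfies \eqref{eq:C}, then
\begin{equation}\label{eq:freeze}
 \inf_{t\in T}\ \E\,2D(y,t)\le k\sigma^2 .
\end{equation}
\end{theorem}

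The proof is in Appendix~\ref{app:freeze}. Concentration of Lipschitz functions
is a familiar tool for convex estimators \citep{ALMT2014,vdGW2017}. The new step
is the choice of function. For $k=1$ we give $\sqrt{2D(y,t)}$ a sign, according to
the side of $t$ on which the optimal parameter lies. This signed root is
$1$-Lipschitz in $y$, however unstable the optimal parameter itself may be, and
$t$ can be chosen to center it.

\begin{example}[group lasso]
Split $X$ into blocks $X_1,\dots,X_k$, fix a scalar $\lambda>0$, and for
$t\in[0,\infty)^k$ let
\[
 U(y,t)=\tfrac12\,y^TG_t^{-1}y+\frac\lambda2\sum_jt_j,\qquad
 G_t=I+\frac1\lambda\sum_jt_jX_jX_j^T .
\]
This function satisfies the hypotheses of Theorem~\ref{thm:freeze}. By a standard
variational identity \citep[see][]{Bach2008}, $u(y)$ is the optimal value of the
group lasso with penalty $\lambda\sum_j\|\beta_j\|$. Hence $y-\nabla u(y)$ is the
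group lasso fit $\muh$. The function $\E U(y,t)$ is continuous and coercive in
$t$, so the infimum in \eqref{eq:freeze} is attained. For a minimizing $t$,
\[
 \E\|\muh-(I-G_t^{-1})y\|^2\le k\sigma^2 .
\]
A group lasso with $k$ groups is therefore within $k\sigma^2$ of a fixed
generalized ridge smoother, whatever the sizes of the groups and the correlations
between them.
\end{example}

\begin{example}[phase transitions in convex recovery]\label{ex:recipe}
Let $J:\R^n\to\R$ be convex, let $\mu$ be a point that does not minimize $J$, and
let $g\sim\mathcal N(0,I)$. The statistical dimension of the descent cone of $J$
at $\mu$ is
\[
 \delta=\E\inf_{\tau\ge0}\dist^2\bigl(g,\tau\,\partial J(\mu)\bigr).
\]
It locates the number of noiseless Gaussian measurements at which minimizing $J$
begins to recover $\mu$ \citep{ALMT2014}. It is usually computed by exchanging
the infimum and the expectation, which gives
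\[
 \bar\delta=\inf_{\tau\ge0}\E\dist^2\bigl(g,\tau\,\partial J(\mu)\bigr).
\]
The set $\{(x,\tau):\tau\ge0,\ x\in\tau\,\partial J(\mu)\}$ is convex. So
$U(y,\tau)=\frac12\dist^2(y,\tau\,\partial J(\mu))$ satisfies the hypotheses of
Theorem~\ref{thm:freeze} with $k=1$, and
\begin{equation}\label{eq:recipe}
 \delta\le\bar\delta\le\delta+1 .
\end{equation}

For comparison, \citet[Theorem~4.3]{ALMT2014} bound $\bar\delta-\delta$, when $J$
is a norm, by $2\sup\{\|v\|:v\in\partial J(\mu)\}/J(\mu/\|\mu\|)$. For the
$\ell_1$ norm and $q$ nonzero entries of equal size, this is $2\sqrt{n/q}$.
\citet{FM2014} obtain an additive constant on the square-root scale under their
decomposability condition. Inequality \eqref{eq:recipe} needs no such condition,
and it covers total variation and all analysis penalties.

\citet{OH2016} identify $\bar\delta$ with the best normalized risk of the
penalized denoiser, taken in the worst case over the noise level. So
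\eqref{eq:recipe} gives, for every convex penalty and every such $\mu$, the
pointwise form of the correspondence between denoising and recovery proposed by
\citet{DJM2013}.
\end{example}

\section{Counterexamples}
\label{sec:counter}

In this section $k=1$ and $y\sim\mathcal N(\mu,\sigma^2I)$, with $\sigma$ fixed.
We consider penalties of the form
\begin{equation}\label{eq:sep}
 J(\beta)=\sum_{j=1}^m\phi(\beta_j),\qquad \beta_j\in\R^d,\quad p=md,
\end{equation}
where $\phi:\R^d\to[0,\infty)$ is convex and not constant. These include ridge
regression, the lasso, the elastic net, the Huber and convex bridge penalties,
and the group lasso with equal group sizes.

\begin{theorem}\label{thm:dich}
For the penalty \eqref{eq:sep} the following dichotomy holds.
\begin{enumerate}
\item[(a)] Suppose that $\phi$ is a quadratic polynomial. Then, for every design
and mean, $\df(\muh_\lambda)$ is nonincreasing in $\lambda$, and
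$\df(\mut_{s'})\le\df(\mut_s)+1$ for all feasible $s'<s$.
\item[(b)] Suppose that $\phi$ is not a quadratic polynomial. Then there is $c>0$
with the following property. For every even $m$ there are an invertible
$p\times p$ design, a mean and $\lambda_1<\lambda_2$ such that
\[
 \df(\muh_{\lambda_2})-\df(\muh_{\lambda_1})\ge cp .
\]
The matched constraint levels satisfy $s_2\le s_1$ and
\[
 \df(\mut_{s_2})-\df(\mut_{s_1})\ge cp-2\sqrt p .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:dich}. Part (a) follows from known calculations
\citep{Kato2009,KR2014} and is included for contrast. The content of the theorem
is (b). Its mechanism is that a correlated second group can imitate an arbitrary
linear term in the penalty of the first. As $\lambda$ grows, that term moves the
first group in any chosen direction. Monotonicity can then hold only if the
degrees of freedom do not depend on the mean, and this forces the fit to be
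affine. Since training error increases with $\lambda$, the more heavily penalized
fit in (b) has risk larger by at least $2cp\sigma^2$.

For penalties that are not sums, a single kink suffices to produce a reversal.

\begin{proposition}\label{prop:kink}
Let $J:\R^p\to[0,\infty)$ be convex. Suppose that $J$ is not differentiable at
some point that does not minimize it. Then there are an invertible design and a
mean for which $\df(\muh_\lambda)$ is not nonincreasing in $\lambda$.
\end{proposition}

The proof is in Appendix~\ref{app:kink}. The proposition applies to every
polyhedral norm in dimension at least two, and to the nuclear norm on matrices
with at least two rows and two columns.

Our last example shows that the square root in Corollary~\ref{cor:risk} has the
right order. Matched fits are within $\sigma^2$ of each other, yet their degrees
of freedom can differ by a multiple of $\sqrt n$.

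\begin{example}[close fits with different degrees of freedom]
Let $X=I$, $\sigma=1$ and $\beta=(\beta_0,\beta')\in\R\times\R^N$. Take
$J(\beta)=|\beta_0|+\|\beta'\|$, $\lambda=\sqrt N$ and $\mu=(2\sqrt N,0)$. Write
$y_0=2\sqrt N+\varepsilon_0$ and $\|y'\|=\sqrt N+\rho$. Then $\rho$ is independent
of $\varepsilon_0$ and converges in law to $\mathcal N(0,1/2)$.

Both forms soft-threshold $|y_0|$ and $\|y'\|$ at a common level. Denote the
fitted first coordinate by $\sqrt N+b$ and the norm of the fitted second block by
$r$. In the penalized form $r=\rho_+$, and $b=\varepsilon_0$ with probability
tending to one. The matched level is thus $s=\sqrt N+s_0+o(1)$, where
$s_0=\lim\E\rho_+=1/(2\sqrt\pi)$. In the constrained form, solving $b+r=s-\sqrt N$
gives $r=\frac12(\rho-\varepsilon_0+s-\sqrt N)_+$ with probability tending to one.

In both forms $(b,r)$ is a $1$-Lipschitz function of $(\varepsilon_0,\rho)$ that
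stays bounded at the origin. Its moments are therefore bounded in $N$, and
\[
 \df=\E\,\varepsilon_0b+\E(\sqrt N+\rho)r=\sqrt N\,\E r+O(1).
\]
Let $Z\sim\mathcal N(0,3/2)$. Then $\E Z_+=\sqrt3\,s_0$, and
$\E(Z+s_0)_+\ge\E Z_++s_0/2$ by convexity. Hence
\[
 \frac{\df(\mut_s)-\df(\muh_\lambda)}{\sqrt N}\ \longrightarrow\
 \tfrac12\E(Z+s_0)_+-s_0\ \ge\ \Bigl(\frac{\sqrt3}2-\frac34\Bigr)s_0>0 .
\]
\end{example}

\section{Discussion}
\label{sec:discussion}

The contrast found by \citet{KR2014} between the two forms of ridge regression is
real, but under homoscedastic normal noise the reversal in the constrained form
is at most one degree of freedom. Their lasso example is of a different kind.
Reversals of order $p$ occur for every non-quadratic penalty of the form
\eqref{eq:sep}, and the choice of form cannot create or remove a reversal of that
size. We have not classified smooth penalties that do not split into a sum.

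The matching between $\lambda$ and $s$ depends on the unknown mean, as does the
optimal value of either parameter. Theorem~\ref{thm:equiv} therefore compares
what the two families can achieve. It is not a tuning rule, and it does not say
that they are equally easy to tune. It also concerns fitted values only.
Closeness of the coefficient vectors requires conditions on the design.

Theorem~\ref{thm:freeze} is not tied to squared error. Suppose that
$\frac12\|y-X\beta\|^2$ is replaced by $\ell(y-X\beta)$, where $\ell$ is convex
with a $1$-Lipschitz gradient, as for the Huber loss. Provided that solutions
exist and strong duality holds, the function $U$ in Appendix~\ref{app:equiv} still
satisfies the hypotheses. The bound $k\sigma^2$ then applies to
$\E\|\nabla\ell(y-\muh_\lambda)-\nabla\ell(y-\mut_s)\|^2$. Discrete responses fall
outside a dimension-free form of \eqref{eq:C}, and we leave them open.

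\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:freeze}}
\label{app:freeze}

We begin with a classical property of nonnegative functions whose curvature is
bounded above.

\begin{lemma}\label{lem:root}
Let $F:\R^n\to[0,\infty)$ be such that $F-\frac12\|\cdot\|^2$ is concave. Then
$\sqrt{2F}$ is $1$-Lipschitz, and $\|\nabla F\|^2\le2F$ wherever $F$ is
differentiable.
\end{lemma}

\begin{proof}
By concavity, for each $y$ there is a vector $v$ such that
\[
 F(y+h)\le F(y)+\langle v,h\rangle+\tfrac12\|h\|^2\quad\text{for all }h,
\]
and $v=\nabla F(y)$ if the gradient exists. Taking $h=-v$ and using $F\ge0$ gives
$\|v\|^2\le2F(y)$. Substituting this back gives
$2F(y+h)\le(\sqrt{2F(y)}+\|h\|)^2$. Exchanging the two points completes the proof.
\end{proof}

\begin{proof}[Proof of the theorem]
For any nonempty convex $T'\subseteq T$, the function
$y\mapsto\inf_{t\in T'}U(y,t)$ is finite. It is convex, being a partial minimum
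of a jointly convex function. It becomes concave when $\frac12\|y\|^2$ is
subtracted, being then an infimum of concave functions. A function with both
properties is differentiable. This applies to $U(\cdot,t)$ and to $u$. In
particular $D(\cdot,t)-\frac12\|\cdot\|^2$ is concave, and Lemma~\ref{lem:root}
gives the Lipschitz property and \eqref{eq:grad}. It remains to prove
\eqref{eq:freeze}.

\emph{Step 1: the signed root.} Let $k=1$, so that $T$ is an interval. We may
assume that it is not a single point. For $t$ in its interior, define
\[
 D^-(y,t)=U(y,t)-\inf_{t'\in T,\ t'\le t}U(y,t'),\qquad
 D^+(y,t)=U(y,t)-\inf_{t'\in T,\ t'\ge t}U(y,t').
\]
As functions of $y$, both satisfy the hypothesis of Lemma~\ref{lem:root}. Since
$U(y,\cdot)$ is convex, it cannot take values below $U(y,t)$ on both sides of
$t$. Hence $D^-D^+=0$ and $D=D^-+D^+$. Put
\[
 S(y,t)=\sqrt{2D^-(y,t)}-\sqrt{2D^+(y,t)},\qquad\text{so that}\quad S^2=2D .
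\]

We claim that $S(\cdot,t)$ is $1$-Lipschitz. If $S(y,t)$ and $S(y',t)$ are both
nonnegative, or both nonpositive, the bound follows from Lemma~\ref{lem:root}
applied to $D^-$ or to $D^+$. Otherwise, by continuity, $S(z,t)=0$ at some point
$z$ of the segment from $y$ to $y'$. The previous case then gives
\[
 |S(y,t)-S(y',t)|\le\|y-z\|+\|z-y'\|=\|y-y'\| .
\]
So $S(y,t)$ is square integrable, and by \eqref{eq:C},
\begin{equation}\label{eq:center}
 \E\,2D(y,t)\le\sigma^2+M(t)^2,\qquad M(t)=\E S(y,t).
\end{equation}

\emph{Step 2: centering.} Fix $y$. The function $U(y,\cdot)$ is convex and
bounded below. So on the interior of $T$, the function $D^-(y,\cdot)$ is
continuous and nondecreasing, and $D^+(y,\cdot)$ is continuous and nonincreasing.

Moreover, $D^-(y,t)\to0$ as $t\downarrow\inf T$. Indeed, if $U(y,\cdot)$ is
nonincreasing near the left end of the interior, then $D^-$ vanishes there.
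Otherwise it is nondecreasing on the interior and decreases to $u(y)$ at the left
end. (The value of a convex function at an endpoint is never below its limit from
the interior.) In the same way, $D^+(y,t)\to0$ as $t\uparrow\sup T$.

Monotonicity in $t$ supplies integrable bounds, so dominated convergence applies.
It shows that $M$ is continuous on the interior of $T$, and that
\[
 \limsup_{t\downarrow\inf T}M(t)\le0\le\liminf_{t\uparrow\sup T}M(t).
\]
Therefore $\inf_t|M(t)|=0$, and \eqref{eq:center} proves \eqref{eq:freeze} for
$k=1$.

\emph{Step 3: induction.} Let $k>1$ and $\epsilon>0$. For $t_1$ in the projection
of $T$ on the first coordinate, put
\[
 U_1(y,t_1)=\inf\{U(y,t_1,t'):\ (t_1,t')\in T\}.
\]
This function satisfies the hypotheses with one parameter, and its infimum over
$t_1$ is $u$. By Step 2 there is $t_1$ with
$2\E\{U_1(y,t_1)-u(y)\}\le\sigma^2+\epsilon$. Apply the induction hypothesis to
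$U(y,t_1,\cdot)$ on the corresponding slice of $T$. It gives $t'$ with
\[
 2\E\{U(y,t_1,t')-U_1(y,t_1)\}\le(k-1)\sigma^2+\epsilon .
\]
Add the two inequalities and let $\epsilon\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv} and Corollary~\ref{cor:risk}}
\label{app:equiv}

\begin{proof}
\emph{Duality.} Fix $y$, and set $V(y,s)=\infty$ for infeasible $s$. The function
$V(y,\cdot)$ is proper, convex and nonincreasing. It is lower semicontinuous,
because $\mathcal K$ is closed and the sets $\{x:\|y-x\|\le r\}$ are compact. Its
convex conjugate at $-\lambda$ is $-W(y,\lambda)$ if $\lambda\ge0$, where $W$ is
read as an infimum if some $\lambda_j=0$. The conjugate is $+\infty$ at all other
points. By the biconjugation theorem \citep[Theorem~12.2]{Rockafellar1970},
\begin{equation}\label{eq:dual}
 V(y,s)=\sup_{\lambda\in(0,\infty)^k}\{W(y,\lambda)-\langle\lambda,s\rangle\}.
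\end{equation}
The boundary of the orthant can be omitted because $W$ is nondecreasing in
$\lambda$.

\emph{Part (b).} Fix a feasible $s$. For $\lambda\in T=(0,\infty)^k$, define
\begin{align*}
 U(y,\lambda)&=\tfrac12\|y\|^2-W(y,\lambda)+\langle\lambda,s\rangle\\
 &=\sup_\beta\Bigl\{\langle y,X\beta\rangle-\tfrac12\|X\beta\|^2-\langle\lambda,J(\beta)-s\rangle\Bigr\}.
\end{align*}
As a supremum of affine functions of $(y,\lambda)$, it is jointly convex. The
function $W(\cdot,\lambda)$ is convex, so $U(\cdot,\lambda)-\frac12\|\cdot\|^2$ is
concave. By \eqref{eq:dual}, $u(y)=\frac12\|y\|^2-V(y,s)$, which is finite. So
Theorem~\ref{thm:freeze} applies, and $D$ is the duality gap:
\[
 D(y,\lambda)=V(y,s)-W(y,\lambda)+\langle\lambda,s\rangle .
\]
The supremum defining $U$ is attained at $\hat\beta_\lambda$. Hence $\muh_\lambda$
is a subgradient of $U(\cdot,\lambda)$ at $y$, and so it is the gradient. In the
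same way $\nabla u(y)=\mut_s$. Now \eqref{eq:grad} and \eqref{eq:freeze} give
\begin{equation}\label{eq:gap}
 \|\muh_\lambda-\mut_s\|^2\le2D(y,\lambda),\qquad
 \inf_\lambda\E\,2D(y,\lambda)\le k\sigma^2 .
\end{equation}
This proves (b).

\emph{Part (a).} Fix $\lambda$. The quantity $W(y,\lambda)$ is bounded by a
quadratic function of $y$, and $J\ge0$. Hence $\muh_\lambda$ and
$J(\hat\beta_\lambda)$ are integrable. The pair
$(\muh_\lambda,J(\hat\beta_\lambda))$ lies in the closed convex set $\mathcal K$,
and so does its expectation. Thus $s=\E J(\hat\beta_\lambda)$ is feasible.

For any $\lambda'\in T$, evaluating the penalized criterion at
$\hat\beta_\lambda$ gives
\[
 W(y,\lambda')\le W(y,\lambda)+\langle\lambda'-\lambda,J(\hat\beta_\lambda)\rangle .
\]
Taking expectations, we obtain $\E D(y,\lambda)\le\E D(y,\lambda')$ for this $s$.
So $\lambda$ attains the infimum in \eqref{eq:gap}, which proves (a).

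\emph{Part (c).} For a matched pair, $\sqrt{2D(\cdot,\lambda)}$ is $1$-Lipschitz
and has mean at most $\sigma\sqrt k$. The claim follows from \eqref{eq:gap} and
Gaussian concentration \citep[Theorem~5.6]{BLM2013}.

\emph{The corollary.} The statements about risk follow from (a), (b) and the
triangle inequality in $L^2$. Let $P$ be the orthogonal projection onto the column
space of $X$. Both fits lie in that space, so
\[
 \sigma^2|\df(\muh_\lambda)-\df(\mut_s)|
 =|\E\langle P(y-\mu),\muh_\lambda-\mut_s\rangle|
 \le\{\sigma^2\rank(X)\}^{1/2}(k\sigma^2)^{1/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}
\label{app:dich}

\begin{proof}[Proof of (a)]
After translating $\beta$ and subtracting a constant, we may assume that $J$ is a
positive semidefinite quadratic form. In a suitable orthonormal basis of the
column space of $X$, the least value of $J$ compatible with a fit $x$ is
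$\frac12\sum_i\kappa_ix_i^2$, with $\kappa_i\ge0$. We work in this space. The
penalized fit is $S_\lambda y$, where $S_\lambda$ is diagonal with entries
$(1+\lambda\kappa_i)^{-1}$. Its degrees of freedom are $\tr S_\lambda$, which is
nonincreasing in $\lambda$.

The constrained fit is $S_{\hat\lambda}y$, where the multiplier
$\hat\lambda=\hat\lambda(y,s)\in[0,\infty]$ is nonincreasing in $s$. For almost
every $y$ at which $\hat\lambda$ is $0$ or $\infty$, the Jacobian of the fit is
$S_{\hat\lambda}$. If $0<\hat\lambda<\infty$, put $w_i=\kappa_i(\mut_s)_i$.
Differentiating the active constraint gives the Jacobian
\[
 S_{\hat\lambda}-\frac{S_{\hat\lambda}ww^TS_{\hat\lambda}}{w^TS_{\hat\lambda}w}.
\]
Since $0\preceq S_{\hat\lambda}\preceq I$, the subtracted matrix has trace in
$[0,1]$. By Stein's lemma,
$\E\tr S_{\hat\lambda}-1\le\df(\mut_s)\le\E\tr S_{\hat\lambda}$. Finally,
$\E\tr S_{\hat\lambda}$ is nondecreasing in $s$.
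\end{proof}

For (b) we need some notation. For a finite convex function $h$ on $\R^q$, let
$\prox_h(y)$ minimize $\frac12\|y-x\|^2+h(x)$ over $x$, and put
\[
 \Delta(h,\nu)=\sigma^{-2}\,\E\langle\varepsilon,\prox_h(\nu+\varepsilon)\rangle,
 \qquad\varepsilon\sim\mathcal N(0,\sigma^2I_q).
\]
Call $h$ \emph{regular} if $\Delta(\lambda h,\nu)$ is nonincreasing in $\lambda>0$
for every $\nu\in\R^q$. Adding a constant to $h$, or multiplying it by a positive
number, preserves regularity.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(i)] If finite convex functions $h_j$ converge pointwise to a finite
function $h$, then $\Delta(h_j,\nu)\to\Delta(h,\nu)$. In particular, finite
pointwise limits of regular functions are regular.
\item[(ii)] Let $J$ be finite and convex on $\R^p$. Suppose that
$\df(\muh_\lambda)$ is nonincreasing for every invertible $p\times p$ design and
every mean. Then $x\mapsto J(b+Ax)$ is regular for every $b\in\R^p$ and every
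$p\times q$ matrix $A$ with $q\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pointwise convergence of finite convex functions is locally uniform
\citep[Theorem~10.8]{Rockafellar1970}. The criteria defining the proximal maps
are strongly convex, so $\prox_{h_j}\to\prox_h$ pointwise. These maps are
$1$-Lipschitz, so dominated convergence applies.

(ii) Suppose first that $A$ is square and invertible, and write $h(x)=J(b+Ax)$.
For the design $X=A^{-1}$, the penalized fit is $Xb+\prox_{\lambda h}(y-Xb)$, so
$h$ is regular. By (i), the conclusion extends to singular square matrices. If
$q<p$, append $p-q$ zero columns to $A$. The proximal map acts as the identity on
the added coordinates, which increases $\Delta$ by the constant $p-q$.
\end{proof}

\begin{proof}[Proof of (b)]
We first take $m=2$. Suppose that $\df(\muh_\lambda)$ is nonincreasing for every
invertible design and every mean. We show that $\phi$ must be quadratic.

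\emph{Step 1: $\phi$ is almost linear somewhere.} We construct $b_K,v_K\in\R^d$
such that
\begin{equation}\label{eq:lin}
 \phi(b_K+tv_K)-\phi(b_K)\to t\quad\text{as }K\to\infty,\text{ for every }t\in\R .
\end{equation}
Since $\phi$ is convex and not constant, there is a vector $v$ for which
$\psi(r)=\phi(rv)$ is strictly increasing and unbounded on some half-line
$[r_0,\infty)$. The inverse $\eta$ of $\psi$ on this half-line is concave,
increasing and unbounded. Its increments $e_i=\eta(i+1)-\eta(i)$, defined for
large integers $i$, are positive and nonincreasing, and their sum diverges.

For each integer $K\ge2$ there is therefore an $i=i_K$ with
$e_{i+K}\ge(1-1/K)e_{i-K}$, since otherwise the increments would decay
geometrically. On $[i-K+1,i+K]$ the slopes of $\eta$ lie between $e_{i+K}$ and
$e_{i-K}$. So the maps $t\mapsto\{\eta(i+t)-\eta(i)\}/e_i$ converge locally
uniformly to the identity as $K\to\infty$. The same is then true of their
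inverses, $t\mapsto\psi(\eta(i)+te_i)-i$. This is \eqref{eq:lin}, with
$b_K=\eta(i_K)v$ and $v_K=e_{i_K}v$.

\emph{Step 2: the degrees of freedom do not depend on the mean.} Fix $a\in\R^d$.
By Lemma~\ref{lem:closure}(ii), the functions
\[
 x\mapsto\phi(x)+\phi(b_K-\langle a,x\rangle v_K)-\phi(b_K)
\]
are regular on $\R^d$. By \eqref{eq:lin} and Lemma~\ref{lem:closure}(i), so is
their limit $\phi-\langle a,\cdot\rangle$. Now
\[
 \prox_{\lambda(\phi-\langle a,\cdot\rangle)}(y)=\prox_{\lambda\phi}(y+\lambda a).
\]
Hence, for all $\lambda>1$ and all $\nu_0$ and $a$,
\[
 \Delta(\lambda\phi,\nu_0+\lambda a)\le\Delta(\phi,\nu_0+a).
\]
Given any $\nu$ and $\nu'$, choose $a=(\nu'-\nu)/(\lambda-1)$ and $\nu_0=\nu-a$.
This gives $\Delta(\lambda\phi,\nu')\le\Delta(\phi,\nu)$. Letting
$\lambda\downarrow1$ gives $\Delta(\phi,\nu')\le\Delta(\phi,\nu)$. Since $\nu$ and
$\nu'$ are arbitrary, $\Delta(\phi,\cdot)$ is constant.

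\emph{Step 3: $\phi$ is quadratic.} The map $\prox_\phi$ is $1$-Lipschitz and is
the gradient of a convex function $\Phi$. Put
$\Phi_\sigma(\nu)=\E\Phi(\nu+\varepsilon)$. This function is smooth with bounded
second derivatives. By Stein's lemma its Laplacian is $\Delta(\phi,\cdot)$, which
is constant. Each second derivative of $\Phi_\sigma$ is thus a bounded harmonic
function, and is constant by Liouville's theorem. So
$\nabla\Phi_\sigma(\nu)=\E\prox_\phi(\nu+\varepsilon)$ is affine in $\nu$.

Gaussian convolution fixes affine functions and is injective on continuous
functions of linear growth. Therefore $\prox_\phi$ is affine. It is onto $\R^d$,
because $\phi$ has a subgradient at every point, and so it is invertible. Then
$\partial\phi(x)=\{\prox_\phi^{-1}(x)-x\}$ is affine in $x$, and $\phi$ is a
quadratic polynomial.

\emph{Step 4: amplification.} Suppose now that $\phi$ is not quadratic. By Steps
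1--3 there are an invertible $2d\times2d$ design, a mean and
$\lambda_1<\lambda_2$ with
$\gamma=\df(\muh_{\lambda_2})-\df(\muh_{\lambda_1})>0$. For even $m$, take the
block-diagonal design made of $m/2$ copies, and repeat the mean. The penalized
problem separates over the copies, so the difference becomes $m\gamma/2=cp$ with
$c=\gamma/(2d)$. The matched levels satisfy $s_2\le s_1$, because
$J(\hat\beta_\lambda)$ is nonincreasing in $\lambda$. By
Corollary~\ref{cor:risk}, $|\df(\mut_{s_i})-\df(\muh_{\lambda_i})|\le\sqrt p$ for
$i=1,2$, which gives the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kink}}
\label{app:kink}

\begin{proof}
Let $b$ be the point in question. The set $\partial J(b)$ is compact and convex,
has more than one element, and does not contain $0$. The directions $v$ for which
$\langle\cdot,v\rangle$ is positive on $\partial J(b)$ form a nonempty open set.
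Those for which it is constant there form a proper subspace. So for some $v$,
\[
 \{\langle w,v\rangle:w\in\partial J(b)\}=[\alpha,\alpha'],\qquad0<\alpha<\alpha' .
\]
Suppose that the degrees of freedom were nonincreasing for every invertible
design and every mean. By Lemma~\ref{lem:closure}, the function
\[
 h(t)=\lim_{j\to\infty}j\{J(b+tv/j)-J(b)\}=\max(\alpha t,\alpha't)
\]
would be regular on $\R$. The map $\prox_{\lambda h}$ is constant on
$[\lambda\alpha,\lambda\alpha']$ and has slope one elsewhere. Hence
\[
 \Delta(\lambda h,0)=1-\Pr(\lambda\alpha\le\varepsilon\le\lambda\alpha').
\]
This is less than one for every $\lambda>0$ and tends to one as
$\lambda\to\infty$, which contradicts regularity.
\end{proof}

\end{document}
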